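\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\title{{\bf A short proof that gluing over scales is optimal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaffe, Lee and Moharrami proved that, for $2\le\lambda\le n$, some $n$-point metric with doubling constant $O(\lambda)$ needs distortion $\Omega((\log n)^{1/q}(\log\lambda)^{1-1/q})$ in $L_p$, where $p>1$ is fixed and $q=\max\{p,2\}$. It follows that measured descent and the scale-gluing lemma cannot be improved.

We give a short proof that treats all $p>1$ at once. It shows that \emph{any} connected $m$-vertex graph can be turned into a graph with $m^{O(k)}$ vertices and doubling constant $O(m^3)$ whose $L_p$ distortion is larger by a factor $\Omega(k^{1/q})$. The main step is a single application of uniform convexity, to the increments along a straight path and along a zigzag.
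\end{abstract}

\section{Introduction}

How much is lost when embeddings that each capture one scale of a metric space are merged into a single embedding? Say that an $n$-point space $(X,d)$ has \emph{single-scale distortion} at most $\alpha$ if, for each $\Delta>0$, some $1$-Lipschitz map $X\to L_2$ sends all pairs at distance at least $\Delta$ to pairs at distance at least $\Delta/\alpha$. Lee's gluing lemma \cite{Lee05} embeds such a space into $L_2$ with distortion $O(\sqrt{\alpha\log n})$. A space with doubling constant $\lambda$ has single-scale distortion $O(\log\lambda)$ \cite{GKL03}, so the lemma contains the bound $O(\sqrt{\log\lambda\log n})$ obtained earlier by measured descent \cite{KLMN05}.

For bounded $\lambda$ the latter bound is attained by the Laakso graphs \cite{Laakso,Lang,GKL03}, and for $\lambda=n^{\Omega(1)}$ it is attained by expanders \cite{LLR95,AR98}. Jaffe, Lee and Moharrami \cite{JLM} combined the two examples to show that it is attained for every $\lambda$ in between. Taking $\lambda=2^\alpha$ then shows that the gluing lemma is tight as well. They also proved the corresponding lower bound in $L_p$ for all $p>1$. Here we give a simpler proof of their theorem.

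\medskip
\noindent
{\bf Construction and analysis.}
The construction is an unweighted variant of the one in \cite{JLM}. We lay out copies of the vertex set of a graph $G$ in consecutive layers, and allow a path to move along one edge of $G$ each time it advances by one layer. Pinching both ends gives a graph $H$ with two terminals, which we substitute into its own edges $k$ times. As in \cite{JLM}, the aim is to show that at each level some edge is stretched noticeably more than the pair of terminals.

The difference lies in how this is shown. In \cite{JLM}, $G$ is a vertex-transitive expander, and the embedding is first symmetrized over the automorphisms of $G$. A case analysis then locates one layer that is nearly straight, and the gain is extracted there, by orthogonality when $p=2$ and by a separate argument with quadrilaterals for other $p$.

We use all the layers together. Given an embedding $f$ of $H$ and a vertex $v$ of $G$, let $F(v)$ list the images of $v$ in the odd layers. Then $F$ is an embedding of $G$ into an $L_p$ space, so it must stretch some edge $uv$ by about the least distortion of $G$. But $F(u)-F(v)$ is exactly the difference between the increment sequences of two paths joining the terminals: one stays at $u$, and the other alternates between $u$ and $v$. Both sequences have the same sum, so uniform convexity forces one of them to be long. This is the whole of Lemma~\ref{lem:stretch}. It needs no symmetry and no case analysis, and it applies to every connected $G$. Expanders are used only at the end, to choose $G$. Dropping the edge weights also reduces the doubling estimate to a direct count.

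Several ingredients are older. The level-by-level increase of stretch goes back to \cite{Laakso,Lang,NR03}, and its $L_p$ form to \cite{LN04}. Increments along geodesics are treated as vector-valued functions of time in martingale proofs of non-embeddability; see, e.g., \cite{Ost14}. Terminals of degree one are the usual way to make a recursive graph doubling \cite{Laakso,Lang}; a general statement appears in \cite[Lemma 3.21]{AE24}. The only outside results used in our proof are inequality \eqref{eq:uc} below and the existence of bounded-degree expanders.

\subsection{Preliminaries}

All graphs are finite, connected and unweighted, and $d_G$ is the shortest-path metric of $G$. The symbols $\lesssim$ and $\gtrsim$ hide universal constants, and logarithms are to base $2$. The doubling constant $\lambda(X)$ is the least number such that every open ball $B(x,r)$ in $X$ is covered by that many open balls of radius $r/2$.

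\medskip
\noindent
{\bf Embeddings and distortion.}
The distortion of an injective map $f$ is $\|f\|_\Lip\|f^{-1}\|_\Lip$, and $c_p(X)$ is the infimum of the distortions of maps from $X$ into spaces $L_p(\mu)$. A map is \emph{non-contracting} if it decreases no distance. After rescaling, $c_p(X)$ is the infimum of $\|f\|_\Lip$ over non-contracting maps. The Lipschitz constant of a map on a graph is attained on an edge.

For $1<p<\infty$ put
$$q=\max\{p,2\},\qquad \kappa=\min\{p-1,1\},$$
so that $\kappa^{1/q}=\sqrt\kappa$. Any two elements $a,b$ of an $L_p$ space satisfy
\begin{equation}\label{eq:uc}
\left\|\frac{a+b}2\right\|^q+\kappa\left\|\frac{a-b}2\right\|^q\le\frac{\|a\|^q+\|b\|^q}2 .
\end{equation}
This is Clarkson's inequality for $p\ge2$ and the sharp $2$-uniform convexity inequality for $p\le2$; both can be found in \cite{BCL94}.

Here is the theorem of \cite{JLM}, in the form in which we prove it.

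\begin{theorem}\label{thm:main}
For every integer $n$ and every $\lambda$ with $2\le\lambda\le n$, there is an $n$-vertex graph $X$ with $\lambda(X)\lesssim\lambda$ such that, for all $1<p<\infty$,
$$c_p(X)\gtrsim\frac{\sqrt\kappa}{p}\,(\log n)^{1/q}(\log\lambda)^{1-1/q}.$$
\end{theorem}

In \cite{JLM} the parameter is a function $\lambda(n)$. Any function with $1\le\lambda(n)\le n^{O(1)}$ is covered by taking $\lambda=\min\{n,\max\{2,\lambda(n)\}\}$. The upper restriction is implicit in \cite{JLM}, since $c_p(X)\lesssim\log n$ for every $n$-point space \cite{Bou85,LLR95}.

\section{Metric construction}

\subsection{$\oslash$-products}

An \emph{$s$-$t$ graph} is a graph with two distinguished vertices $s,t$, called its terminals. For a graph $A$ and an $s$-$t$ graph $B$, the graph $A\oslash B$ is obtained by replacing each edge $xy$ of $A$ by its own copy of $B$, with terminals $x$ and $y$ (the notation is from \cite{LR10}). It inherits the terminals of $A$, if there are any. All our $s$-$t$ graphs have an automorphism exchanging $s$ and $t$, so no orientation is needed. The operation is associative.

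\begin{observation}\label{obs:product}
Let $\ell=d_B(s,t)$. In $A\oslash B$, the distance between $x,y\in V(A)$ is $\ell\, d_A(x,y)$, and each copy of $B$ is isometrically embedded.
\end{observation}

\begin{proof}
A path between vertices of $A$ is a concatenation of crossings of copies of $B$, and a shortest crossing has length $\ell$. This gives the first assertion. A path that leaves a copy of $B$ and returns to it does so through the two terminals. The detour has length at least $\ell$, so it can be replaced by a path inside the copy.
\end{proof}

\subsection{A layered graph}\label{sec:H}

Let $G=(V,E)$ be any graph with $m\ge2$ vertices, and put $T=4m$. On the set $\{0,1,\dots,T\}\times V$, join $(i-1,u)$ to $(i,v)$ whenever $d_G(u,v)\le1$. Call $\{i\}\times V$ the $i$th \emph{layer}. Now collapse each of the four layers $0,1,T-1,T$ to a single vertex, and merge parallel edges. The result is an $s$-$t$ graph $H$, whose terminals $s$ and $t$ are layers $0$ and $T$. We keep the name $(i,v)$ for the image of $(i,v)$ in $H$.

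The terminals have degree one and all degrees are at most $2m$. Also $|V(H)|\le4m^2$ and $|E(H)|\le4m^3$. We have $d_H(s,t)=T$, and every edge lies on an $s$-$t$ path of this length. Finally,
\begin{equation}\label{eq:middle}
d_H\big((i,u),(i,v)\big)\ge d_G(u,v)\qquad\text{for } m\le i\le 3m .
\end{equation}
Indeed, a path between these two vertices that avoids the collapsed layers projects to a walk in $G$, and one that meets a collapsed layer has length at least $2(m-1)\ge d_G(u,v)$.

Let $X_0$ be a single edge $st$, and let $X_k=X_{k-1}\oslash H$. By induction, $X_k$ has the following two properties.
\begin{enumerate}
\item[(P1)] Its terminals are at distance $T^k$, and every edge lies on a path of this length between them. In particular, every vertex is within distance $T^k/2$ of a terminal.
\item[(P2)] Its degrees are at most $2m$. (The terminals of $H$ have degree one, so a substitution does not change the degree of an existing vertex.)
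\end{enumerate}

\begin{claim}\label{claim:doubling}
For every $k\ge1$, we have $|V(X_k)|\le(16m^3)^k$ and $\lambda(X_k)\le16m^3$.
\end{claim}

\begin{proof}
The first bound holds because $X_k$ is connected and has at most $(4m^3)^k$ edges.

For the second, consider a ball $B(x,r)$. We may assume $r>1$, as otherwise the ball is a single point. Let $j\in\{1,\dots,k\}$ be largest with $T^{j-1}<r$. Write $X_k=X_{k-j}\oslash X_j$, call the copies of $X_j$ \emph{blocks}, and let $Q$ be a block containing $x$.

The ball lies in the union of the blocks that contain a terminal of $Q$. This is clear if $j=k$. If $j<k$, then a path from $x$ that leaves this union passes through two distinct vertices of $X_{k-j}$, so its length is at least $T^j\ge r$. By (P2), the union consists of at most $4m$ blocks.

Each block is a copy of $H\oslash X_{j-1}$. By (P1), each of its vertices is within distance $T^{j-1}/2<r/2$ of one of the at most $4m^2$ vertices of $H$. Hence $4m\cdot4m^2$ balls of radius $r/2$ cover $B(x,r)$.
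\end{proof}

\section{Lower bound}

Fix $1<p<\infty$, and let $G$, $H$ and $X_k$ be as in Section~\ref{sec:H}.

\begin{lemma}\label{lem:stretch}
Every non-contracting map $f:V(H)\to L_p$ satisfies
$$\|f\|_\Lip^q\ \ge\ \left(\frac{\|f(s)-f(t)\|}{T}\right)^q+\kappa\left(\frac{c_p(G)}4\right)^q .$$
\end{lemma}

\begin{proof}
Let $Y$ be the space of sequences $a=(a_1,\dots,a_T)$ in $L_p$, with the norm $\|a\|_Y=(\frac1T\sum_i\|a_i\|^p)^{1/p}$. This is again an $L_p$ space. Define $F:V\to Y$ by
$$F(v)=\big(f(1,v),\,-f(1,v),\ f(3,v),\,-f(3,v),\ \dots,\ f(T-1,v),\,-f(T-1,v)\big).$$
At least $m$ odd numbers lie in $[m,3m]$, and each accounts for two of the $4m$ coordinates. So \eqref{eq:middle} gives $\|F(u)-F(v)\|_Y\ge2^{-1/p}d_G(u,v)$ for all $u,v\in V$. Thus $2F$ is a non-contracting map of $G$ into an $L_p$ space, and some edge $uv\in E$ has
$$\|F(u)-F(v)\|_Y\ge c_p(G)/2 .$$

Consider the following two paths from $s$ to $t$ in $H$:
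\begin{align*}
&(0,u),\ (1,u),\ (2,u),\ (3,u),\ \dots,\ (T-1,u),\ (T,u),\\
&(0,u),\ (1,v),\ (2,u),\ (3,v),\ \dots,\ (T-1,v),\ (T,u).
\end{align*}
Let $a,b\in Y$ be the sequences of increments of $f$ along the first and the second path. Each increment is taken across an edge, so
$$\|a\|_Y,\ \|b\|_Y\le\|f\|_\Lip .$$
The coordinates of $(a+b)/2$ sum to $f(t)-f(s)$, so by convexity
$$\left\|\frac{a+b}2\right\|_Y\ge\frac{\|f(s)-f(t)\|}T .$$
The two paths agree at even times, so $a-b=F(u)-F(v)$, and therefore
$$\left\|\frac{a-b}2\right\|_Y\ge\frac{c_p(G)}4 .$$
Substituting these three estimates into \eqref{eq:uc} proves the lemma.
\end{proof}

\begin{theorem}\label{thm:amplify}
For every graph $G$ with at least two vertices and every $k\ge1$,
$$c_p(X_k)\ge\frac{\sqrt\kappa}4\,k^{1/q}\,c_p(G).$$
\end{theorem}

\begin{proof}
Put $\eta=\kappa\,(c_p(G)/4)^q$. We show by induction that $\|f\|_\Lip^q\ge k\eta$ for every non-contracting $f:V(X_k)\to L_p$, the case $k=0$ being trivial. By Observation~\ref{obs:product}, the restriction of $f/T$ to $V(X_{k-1})$ is non-contracting for the metric of $X_{k-1}$. So some edge $xy$ of $X_{k-1}$ has $(\|f(x)-f(y)\|/T)^q\ge(k-1)\eta$. The copy of $H$ that replaces $xy$ is isometrically embedded in $X_k$, and Lemma~\ref{lem:stretch} applied to this copy gives $\|f\|_\Lip^q\ge(k-1)\eta+\eta$.
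\end{proof}

It remains to choose $G$. The next lemma is the classical lower bound for expanders \cite{LLR95,AR98,Mat97}. We recall the standard proof, which rests on Matou\v{s}ek's extrapolation argument \cite{Mat97}.

\begin{lemma}\label{lem:expander}
For every $m\ge2$ there is an $m$-vertex graph $G$ with $c_p(G)\gtrsim(\log m)/p$ for all $p>1$.
\end{lemma}

\begin{proof}
There is a universal $\varepsilon>0$ such that, for every $m\ge 2$, some $m$-vertex graph $G=(V,E)$ has degrees at most $4$ and at least $\varepsilon|S|$ edges leaving each set $S$ with $|S|\le m/2$. (Take a random $4$-regular graph for large $m$ \cite{Bol88}, and a path for the finitely many other values.)

Let $g:V\to\R$ have median $0$, and put $h=|g|^p\sgn g$. Apply expansion to the sets $\{h>\tau\}$ and $\{h<-\tau\}$ and integrate over $\tau>0$. With the mean value theorem, this gives
$$\varepsilon\sum_{v}|g(v)|^p\le\sum_{uv\in E}|h(u)-h(v)|\le p\sum_{uv\in E}|g(u)-g(v)|\max\{|g(u)|,|g(v)|\}^{p-1}.$$
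By H\"older's inequality and the degree bound, $\sum_v|g(v)|^p\le(4p/\varepsilon)^p\sum_{uv\in E}|g(u)-g(v)|^p$. Hence
$$\sum_{u,v\in V}|g(u)-g(v)|^p\le m\,(8p/\varepsilon)^p\sum_{uv\in E}|g(u)-g(v)|^p .$$
Adding a constant to $g$ changes neither side, so this holds for all real $g$ and, by integration, for all maps $g:V\to L_p$. If $g$ is non-contracting, the left side is at least $\frac12m^2(c\log m)^p$ for a universal $c>0$, because the degree bound puts at least half of the pairs at distance $\gtrsim\log m$. The right side is at most $2m^2(8p\|g\|_\Lip/\varepsilon)^p$. So $\|g\|_\Lip\gtrsim(\log m)/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n<128$, a path will do. Otherwise we may assume $128\le\lambda\le n$, since raising $\lambda$ to $128$ affects only the constants. Put
$$m=\big\lfloor(\lambda/16)^{1/3}\big\rfloor\ge2,\qquad k=\left\lfloor\frac{\log n}{\log\lambda}\right\rfloor\ge1,$$
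and build $X_k$ from the graph $G$ of Lemma~\ref{lem:expander}. By Claim~\ref{claim:doubling}, it has at most $\lambda^k\le n$ vertices and doubling constant at most $\lambda$. Since $\log m\gtrsim\log\lambda$ and $k\gtrsim\log n/\log\lambda$, Theorem~\ref{thm:amplify} gives, for all $p>1$,
$$c_p(X_k)\gtrsim\frac{\sqrt\kappa}p\,k^{1/q}\log m\gtrsim\frac{\sqrt\kappa}p\,(\log n)^{1/q}(\log\lambda)^{1-1/q}.$$

To obtain a graph $X$ with exactly $n$ vertices, attach a pendant path to $X_k$. Then $X$ contains $X_k$ isometrically, so $c_p(X)\ge c_p(X_k)$. A ball in $X$ is covered by a ball in $X_k$ and a ball in the path, both of the same radius as the original. A path has doubling constant at most $3$, so $\lambda(X)\le\lambda+3$.
\end{proof}

\end{document}
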